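# The finite simple groups determined by their order and prime graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite simple groups are characterized, among all finite groups, by their order and prime graph. This solves a problem of Khosravi, Kondrat'ev and Shi. Apart from certain alternating groups, which we describe by an arithmetic condition, the only exceptions are $U_4(2)$ and the pairs $B_n(q)$, $C_n(q)$ with $n\ge3$ and $q$ odd.

## 1. Introduction

All groups are finite, and simple groups are nonabelian. The *prime graph* $\Gamma(G)$ has vertex set $\pi(G)$, the set of prime divisors of $|G|$. Distinct primes $r,s$ are adjacent if $G$ has an element of order $rs$. Call $G$ a *twin* of $L$ if
$$|G|=|L|,\qquad \Gamma(G)=\Gamma(L),\qquad G\not\cong L .$$

Shi conjectured that every simple group is determined by its order and its set of element orders. The proof was completed by Vasil'ev, Grechkoseeva and Mazurov [18]. The prime graph retains only a small part of the set of element orders. Khosravi, Kondrat'ev and Shi independently asked when this part suffices, that is, which simple groups have no twin (see [3, Problem 2]).

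The previous results are partial.

* There is no twin if $L$ is sporadic or a Suzuki or Ree group (Chen [4, 5]), or if $L=L_2(q)$ (see Zhang and Shi [23]).
* Kovalchuk [12] recently proved that there is no twin if $\Gamma(L)$ has at least three components.
* The answer is known if $|L|<10^8$ (Zhang and Shi [22]), and if no prime divisor of $|L|$ exceeds $29$ (completed by Mohammadzadeh and Moghaddamfar [15]).
* Various further families with disconnected graph, small rank or small field have been treated; see the surveys in [1, 3, 15].
* Mahmoudifar and Khosravi [14] found alternating groups of degree greater than $10$ that have twins, and related the question to Goldbach's conjecture.

We give the complete answer. Let $\ell$ be the largest prime not exceeding $n$. Call $n$ *special* if $n-\ell\ge5$ and there is an integer $t$ with $\ell\le t<n$ such that $m=n!/t!$ satisfies:

* **(S1)** every prime divisor of $m$ is at most $n-\ell$;
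* **(S2)** $r$ divides $m$ whenever $r<s$ are odd primes with $t<r+s\le n$.

**Theorem.** *A simple group $L$ has a twin if and only if one of the following holds.*

1. *$L$ is $B_n(q)$ or $C_n(q)$, with $n\ge3$ and $q$ odd. The other group of the pair is the only twin.*
2. *$L=U_4(2)$. The only twin is a $2$-Frobenius group $(2^4\times3^4){:}5{:}4$.*
3. *$L=\mathrm{Alt}_{10}$. The only twin is $J_2\times Z_3$.*
4. *$L=\mathrm{Alt}_n$ with $n$ special.*

Taking $t=n-1$ shows that an odd $n$ is special exactly when $n-\ell$ is at least $5$ and at least the largest prime divisor of $n$. Examples are $125$, $147$ and $189$. A special even $n$ would have at most one representation as a sum of two distinct primes, so presumably none exists. Excluding them requires progress on Goldbach's problem: if $2^c-1$ is composite and $2^c$ is not a sum of two primes, then $2^c$ is special.

The twins in (1)–(3) were known. What is new is the completeness of the list, for all ranks and all fields, together with the exact criterion in (4). The proof uses the classification of finite simple groups and takes the cases in (Q1) below from the literature.

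## 2. Notation and quoted results

Write $k_r$ for the $r$-part of an integer $k$, and similarly for a set of primes. Let $P(G)=\max\pi(G)$. We use $L_n^+=L_n$, $L_n^-=U_n$, and likewise $E_6^\pm$.

Let $\mathrm{Lie}(v)$ be the set of simple groups of Lie type in characteristic $v$. We count the Tits group as sporadic. Each $X\in\mathrm{Lie}(v)$ has a field parameter $u=v^b$. For Suzuki and Ree groups we take $u^2$ to be the field size, so $b$ is a half-integer. *Rank* means the rank of the ambient algebraic group. The order of the group of outer diagonal automorphisms is $d_X$. For standard facts on these groups see [8], and for adjacency in their prime graphs see [19].

Let $i\ge3$, let $q$ be a prime power, and let $\varepsilon=\pm1$. Define $R_i(\varepsilon q)$ to be the set of primes modulo which $\varepsilon q$ has order $i$. These primes are $\equiv1\pmod i$, and so are at least $5$. Let $k_i(\varepsilon q)$ be the $R_i(\varepsilon q)$-part of $\Phi_i(\varepsilon q)$. It equals $\Phi_i(\varepsilon q)$, possibly divided by the largest prime divisor of $i$.

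We have $R_i(\varepsilon q)=R_{i^*}(q)$. Here $i^*=i$ if $\varepsilon=1$. If $\varepsilon=-1$, then $i^*=2i$, $i/2$ or $i$ according as $i$ is odd, $i\equiv2$ or $i\equiv0\pmod4$. By Zsigmondy's theorem, $R_i(q)\ne\varnothing$ unless $(q,i)=(2,6)$.

**(Q1)** [4, 5, 15, 22, 23] The Theorem holds if $L$ is sporadic, $L_2(q)$, or a Suzuki or Ree group. It also holds if $|L|<10^8$ or $P(L)\le29$.

**(Q2)** (Gruenberg–Kegel [20]) Suppose $\Gamma(G)$ is disconnected. Then either $G$ is a Frobenius or $2$-Frobenius group and there are two components, or $S\le G/K\le\operatorname{Aut}S$ with $S$ simple and $K$ nilpotent. In the second case, all prime divisors of $|G|/|S|$ lie in the component containing $2$.

**(Q3)** (Vasil'ev [17]) Suppose $\Gamma(G)$ has a coclique of size $3$, and $2$ is nonadjacent to some vertex. Let $K$ be the solvable radical. Then $S\le G/K\le\operatorname{Aut}S$ with $S$ simple, and at most one prime of any coclique of size at least $3$ divides $|G|/|S|$. If there is a coclique of size $4$, then no odd prime nonadjacent to $2$ divides $|G|/|S|$.

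**(Q4)** (Feit–Tits [7]; see [11, §5.3]) Let $\mu_r(S)$ be the least degree of a nontrivial projective representation of a simple group $S$ in characteristic $r$. If $S$ is a section of $GL_e(r)$, then either $e\ge\mu_r(S)$, or $S$ embeds in $Sp_{2c}(2)$ for some $c$ with $2^c\le e$.

**(Q5)** (Vakula; see [9, Lemma 2]) For simple $S$, an odd prime divisor of $|\operatorname{Out}S|$ divides $|S|$ or is at most $P(S)/2$.

**(Q6)** (Gorshkov–Staroletov [9]) Let $n\ge19$, and let $\ell$ be the largest prime not exceeding $n$. If $\Gamma(G)=\Gamma(\mathrm{Alt}_n)$, then $\mathrm{Alt}_t\le G/K\le\mathrm{Sym}_t$ for some normal subgroup $K$ and some $t\ge\ell$.

## 3. Three general lemmas

**Lemma 1.** *Let $K\trianglelefteq G$, and let $S$ be a simple normal subgroup of $G/K$. Suppose $|K|_r=r^e>1$, and let $s\ne r$ be nonadjacent to $r$ in $\Gamma(G)$.*

*(a) If $s\nmid|K|$, then $|G|_s$ divides $r^e-1$. If also $s$ is odd, the Sylow $s$-subgroups of $G$ are cyclic.*

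*(b) If $s$ divides $|S|$, then $S$ is a section of $GL_e(r)$.*

*Proof.* Let $R$ be a Sylow $r$-subgroup of $K$ and $H=N_G(R)$, so that $G=HK$.

In (a), $H$ contains a Sylow $s$-subgroup of $G$. It acts semiregularly on $R\setminus\{1\}$, and both claims follow.

In (b), let $C=C_H(R/\Phi(R))$. An element of order $s$ in $C$ would centralize $R$, so $s\nmid|C|$. Hence $S\cap CK/K=1$, and $S$ is a section of $H/C\le GL_e(r)$. ∎

**Lemma 2.** *Let $S$ be alternating, sporadic, or of Lie type in a characteristic other than $r$. Suppose $S$ is a section of $GL_e(r)$. Let $\rho$ be a clique of $\Gamma(S)$ consisting of primes $s\ge5$ whose Sylow subgroups in $S$ are cyclic. Then*
$$|S|_\rho\le\max(19,\,2e+1).$$

*Proof.* Put $k=|S|_\rho$ and $\mu=\mu_r(S)$, and assume $k>19$. We first show that $S$ has an element of order $k$ and that $k\le2\mu+1$. The lower bounds for $\mu$ are those in [11, §5.3]; for Lie type they are due to Landazuri and Seitz [13].

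If $S=\mathrm{Alt}_m$, every prime in $\rho$ exceeds $m/2$. So $k$ is a prime not exceeding $m$, while $\mu\ge m-2$.

If $S$ is sporadic, then by [6] either $k$ is prime or $(S,k)=(J_4,35)$. In particular $k\le P(S)$. Moreover $P(S)\le2\mu+1$ for every sporadic group with $P(S)>19$.

Let $S\in\mathrm{Lie}(v)$ have parameter $u$. If $v\in\rho$, then $S=L_2(v)$ and $k=v$. Otherwise each $s\in\rho$ belongs to a cyclotomic factor that occurs just once in the order formula of $S$ [8, §4.10]. For Suzuki and Ree groups we factorize over $\mathbb Z[\sqrt v]$. By [19], primes belonging to distinct such factors are nonadjacent, except for the factors $\Phi_{m/2}$ and $\Phi_m$ in ${}^2D_m(u)$. So $k$ divides a single factor, or divides $u^m-1$ in the exceptional case. In both cases a torus contains a cyclic subgroup of order $k$. We obtain the following bounds.

| $S$ | $k$ is at most | $\mu$ is at least |
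|---|---|---|
| $L_2(u)$ | $u$ for odd $u$; $u+1$ for even $u$ | $(u-1)/(2,u-1)$ |
| $L_m(u)$, $m\ge3$ | $(u^m-1)/(u-1)$ | $u^{m-1}-1$ |
| $U_m(u)$, $m\ge3$ | $(u^m+1)/(u+1)$ | $(u^m-u)/(u+1)$ |
| other classical, rank $m$ | $(u^m+1)/(2,u-1)$ | $\lfloor u^m/2\rfloor$ |
| exceptional, rank $m$ | $2u^m$ | $u^m$ |

The last column can fail only for the small exceptions in [11, Table 5.3.A], all of which have $k\le19$. Thus $k\le2\mu+1$.

By (Q4), it remains to treat the case $S\le Sp_{2c}(2)$ with $2^c\le e$. Here $k$ divides a least common multiple of numbers $2^{c_i}\pm1$ with $\sum c_i\le c$. Since $3\nmid k$,
$$k\le2^c\prod_{i\ge2}(1+2^{-i})<2^{c+1}\le2e.\qquad∎$$

Let $X\in\mathrm{Lie}(v)$ have parameter $u=v^b$ and rank $m$. Let $\widehat X$ be its group of inner-diagonal automorphisms, and $W$ the Weyl group of the algebraic group. For $r\ne v$, a Sylow $r$-subgroup of $\widehat X$ normalizes a maximal torus. This fact and Minkowski's bound for finite subgroups of $GL_m(\mathbb Z)$ give
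$$|\widehat X|_r\le(u+1)^m|W|_r,\qquad |W|_r<r^{mr/(r-1)^2}.\tag{1}$$

The next lemma is a version, for automorphism groups, of an observation of Artin [2].

**Lemma 3.** *If $X\in\mathrm{Lie}(v)$ is not of the form $L_2(u)$, and $r\ne v$, then $|\operatorname{Aut}X|_r\le\max(2^{10},|X|_v)$.*

*Proof.* By (1), $|\operatorname{Aut}X|_r\le B$, where $B=(u+1)^m|W|_r\,|\operatorname{Aut}X:\widehat X|_r$.

Suppose $m\ge5$. Then the index is at most $2b$, and $|X|_v\ge u^{m(m+1)/2}$. This exceeds $B$ by (1); for $u=2$ we use that $r$ is odd.

For $m\le4$, substitute the order of $W$ and the index for each type. We find that $B>|X|_v$ is possible only for $L_3^\pm(u)$ with $u\le9$, for $L_4^\pm(u)$ with $u\le3$, and for $C_2(3)$. In these cases $B\le2^{10}$. ∎

## 4. Data on groups of Lie type

Let $\mathcal L$ be the set of simple groups of Lie type not covered by (Q1). In §§4–5, $L\in\mathcal L$ has parameter $q=p^a$ and rank $l$, and $Q=|L|_p=q^N$. The list of groups with $P(L)\le29$ [15, 21] and the condition $|L|>10^8$ give these restrictions:

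* $q\ge11$ for $L_3^\pm$, and $q\ge9$ for $C_2$;
* $q\ge5$ for $L_4^\pm,B_3,C_3,D_4,G_2$, and $L\ne U_4(5),L_4(7)$;
* $q\ge3$ for $U_5,U_6,B_4,C_4,{}^2D_4,{}^2D_5,{}^3D_4,F_4,{}^2E_6$.

Since $|L|<q^{2N+l}$ and $l\le2N/3$, we have $|L|<Q^{8/3}$, and hence $Q>1000$. The only possibility with $1000<Q\le2^{10}$ is $L_5^\pm(2)$, which is too small. Together with Lemma 3, this gives
$$|L|<Q^{8/3},\qquad Q>2^{10},\qquad |L|_r<Q\ \text{ for all } r\ne p.\tag{2}$$

Table 1 defines a set $I$ of one or two indices. We take $\varepsilon=1$ outside types $L_n^\varepsilon$ and $E_6^\varepsilon$. For $L_6(2)$ and $L_7(2)$ we delete both the index $6$ and the star. For $i\in I$, an element of prime order $s\in R_i(\varepsilon q)$ is regular semisimple. Its centralizer in $L$ is a torus, whose order is the corresponding entry of the last column divided by $d_L$ (see [19]).

**Table 1.**

| $L$ | $I$ | torus orders |
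|---|---|---|
| $L_3^\varepsilon$ | $3$ | $q^2+\varepsilon q+1$ |
| $\star\ L_n^\varepsilon$, $n\ge4$ | $n-1,\ n$ | $q^{n-1}-\varepsilon^{n-1},\ (q^n-\varepsilon^n)/(q-\varepsilon)$ |
| $B_n,C_n$, $n$ even | $2n$ | $q^n+1$ |
| $B_n,C_n$, $n$ odd | $n,\ 2n$ | $q^n-1,\ q^n+1$ |
| $D_n$, $n$ even | $n-1,\ 2n-2$ | $(q^{n-1}-1)(q-1),\ (q^{n-1}+1)(q+1)$ |
| $\star\ D_n$, $n$ odd | $n,\ 2n-2$ | $q^n-1,\ (q^{n-1}+1)(q+1)$ |
| $\star\ {}^2D_n$ | $2n-2,\ 2n$ | $(q^{n-1}+1)(q-1),\ q^n+1$ |
| $G_2$ | $3,\ 6$ | $\Phi_3(q),\ \Phi_6(q)$ |
| ${}^3D_4$ | $12$ | $\Phi_{12}(q)$ |
| $F_4$ | $8,\ 12$ | $\Phi_8(q),\ \Phi_{12}(q)$ |
| $\star\ E_6^\varepsilon$ | $8,\ 9$ | $(q^4+1)(q^2-1),\ \Phi_9(\varepsilon q)$ |
| $\star\ E_7$ | $7,\ 18$ | $q^7-1,\ (q+1)\Phi_{18}(q)$ |
| $E_8$ | $24,\ 30$ | $\Phi_{24}(q),\ \Phi_{30}(q)$ |

Put
$$\sigma=\bigcup_{i\in I}R_i(\varepsilon q),\qquad \kappa=\max_{i\in I}k_i(\varepsilon q).$$
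The table and [19] give the following facts about $\Gamma(L)$.

**(F1)** Each $R_i(\varepsilon q)$ with $i\in I$ is a nonempty clique, and $k_i(\varepsilon q)$ divides $|L|$. No prime in $\sigma$ is adjacent to $p$.

**(F2)** If $|I|=2$, the two centralizer orders are coprime. Hence $p$ and one prime from each of the two cliques form a coclique, and every vertex has a non-neighbour in $\sigma$.

**(F3)** Let $L$ be $B_n(q)$ or $C_n(q)$ with $n\ge6$ even. Primes from $R_{2n}(q)$, $R_{2n-2}(q)$, $R_{2n-4}(q)$ and $R_{n-1}(q)$ form a coclique. A prime not dividing the odd number $(q^n+1)/d_L$ has no neighbour in $\sigma$. A prime dividing that number forms a coclique with primes from $R_{n-1}(q)$ and $R_{2n-2}(q)$.

**(F4)** In the remaining cases $L$ is one of $L_3^\varepsilon(q)$, $C_2(q)$, $B_4(q)$, $C_4(q)$, ${}^3D_4(q)$, $L_6(2)$, $L_7(2)$. Then $\sigma$ is a component and $|L|_\sigma=\kappa$.

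**Lemma 4.**

*(a) If $r\ne p$ and $|L|_r=r^e$, then $\kappa>\max(19,2e+1)$, unless $L$ is $U_9(2)$, $C_6(2)$ or ${}^2D_6(2)$.*

*(b) If $L$ is unstarred, then $\kappa>\max(19,2aN+1)$, unless $L$ is in one of these lists:*

* *(i) $L_6(2)$, $D_4(8)$, $B_6(3)$, $C_6(3)$, for which $\kappa=2aN+1>19$;*
* *(ii) $C_9(2)$, $C_{10}(2)$, $D_{10}(2)$, $C_{12}(2)$, $C_{15}(2)$, $D_{16}(2)$;*
* *(iii) $C_5(2)$, $C_6(2)$, $D_6(2)$.*

*Proof.* By (1), in (a) we have $2e\le\lambda l$, where
$$\lambda=2\log_2(q+1)+4\ \ (q\text{ odd}),\qquad \lambda=2\log_3(q+1)+\tfrac32\ \ (q\text{ even}).$$

The standard bound $\Phi_i(q)>q^{\varphi(i)}/2$ gives $k_i(q)>q^{\varphi(i)}/(2\varphi(i)+2)$. For $i>60$ we have $\varphi(i)\ge\max(20,i^{2/3})$, and therefore
$$k_i(q)>i^2\log_2q.\tag{3}$$
For $i\le60$ with $\varphi(i)\ge4$, the same bound leaves only small $q$ to evaluate. The pairs for which (3) fails are:

| $q$ | $i$ | $k_i(q)$, respectively |
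|---|---|---|
| 2 | 8, 9, 10, 12, 14, 15, 18, 20, 21, 24, 30 | 17, 73, 11, 13, 43, 151, 19, 41, 337, 241, 331 |
| 3 | 8, 10, 12 | 41, 61, 73 |
| 4 | 10, 12 | 41, 241 |

For $L_6(2)$ we have $\kappa=31$, and both assertions hold. For the other groups put $h=\max\{i^*:i\in I\}$.

Suppose $\varphi(h)\ge4$. Then $h^2\log_2q\ge\max(19,\lambda l+1)$. If $L$ is unstarred, also $h^2\log_2q\ge2aN+1$. So both assertions hold whenever $(q,h)$ satisfies (3). For the sixteen listed pairs $(q,h)$, compute $\kappa$ from Table 1. The inequality in (b) fails only as stated. The inequality $\kappa>\max(19,\lambda l+1)$ fails only for the three groups in (a) and for $U_{10}(2)$. For $U_{10}(2)$ we have $\kappa=31$ and $e\le13$, so (a) holds.

Suppose $\varphi(h)=2$. Then $\kappa$ is at least

* $(q^2-q+1)/3$ for $L_3^\pm$;
* $(q^2+1)/2$ for $C_2$ and $L_4^\pm$;
* $q^2-q+1$ for $B_3,C_3,D_4,G_2$.

With the restrictions on $q$, these bounds settle every group except $L_4(5)$, $U_4(7)$, $B_3(5)$, $C_3(5)$, $D_4(5)$ and $D_4(8)$. For these, $\kappa=31$, $43$ or $73$ according as $q=5$, $7$ or $8$, and $e\le12$. The only failure is $D_4(8)$ in (b). ∎

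## 5. Proof for groups of Lie type

Let $L\in\mathcal L$, $|G|=|L|$ and $\Gamma(G)=\Gamma(L)$. We show that either $G\cong L$ or $\{G,L\}=\{B_n(q),C_n(q)\}$. The latter two groups do have the same order and prime graph [19].

### Step 1. The almost simple quotient

*There are $K\trianglelefteq G$ and a simple group $S$ such that $S\le\overline G=G/K\le\operatorname{Aut}S$ and $\sigma\cap\pi(K)=\varnothing$. Moreover, if $p$ divides $|K|$, then*
$$\sigma\cap\pi(\overline G/S)=\varnothing.\tag{$*$}$$

If $|I|=2$, apply (Q3) and (F2). These give $K$, $S$ and the last assertion. Suppose some $s\in\sigma$ divides $|K|$. Then $p\nmid|K|$, and Lemma 1(a) gives $Q<|K|_s$, contrary to (2).

In case (F3), all the claims follow from (Q3).

In case (F4) they follow from (Q2), once we exclude Frobenius and $2$-Frobenius groups. Suppose $G$ is such a group. Then $G$ has a nilpotent normal subgroup $F$ on which a group of odd order $\kappa$ acts fixed-point-freely, with $|G:F|$ dividing $\kappa(\kappa-1)$. Also $G$ is solvable, so by (Q3) there is no coclique of size $3$.

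By [19], $L$ is then $C_2(q)$, or $L_3^\varepsilon(q)$ with $q+\varepsilon$ a power of $2$. Let $m$ be the odd one of the numbers $(q\pm1)/2$ if $q$ is odd, and let $m=q-1$ if $q$ is even. Then $m\ge5$ and $m^2<\kappa$, and $m^2$ is a Hall divisor of $|L|$.

Every nontrivial Sylow subgroup of $F$ has order $\equiv1\pmod\kappa$. So $m$ is coprime to $|F|$, and $m^2$ divides $\kappa-1$. But $\kappa-1$ is $q^2$ or $2m(m\pm1)$ for $C_2(q)$, and is $q(q+\varepsilon)$ or $2m(2m+3\varepsilon)/3$ for $L_3^\varepsilon(q)$. None of these is divisible by $m^2$. This completes Step 1.

**Lemma 5.** *Suppose $(*)$ holds.*

*(a) If $|K|_r=r^e>1$, then $S$ is a section of $GL_e(r)$. In particular $e\ge2$.*

*(b) If $z>P(L)/2$ is prime and $|L|_z=z$, then $z$ divides $|S|$.*

*(c) For $i\in I$, the set $R_i(\varepsilon q)$ is a clique of $\Gamma(S)$, and $k_i(\varepsilon q)$ divides $|S|$.*

*Proof.* No prime of $\sigma$ divides $|G|/|S|$, which gives (c).

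By (F2)–(F4), a prime $r\in\pi(K)$ has a non-neighbour in $\sigma$ or lies in a coclique of size $3$ as in (F3). In either case it has a non-neighbour in $\pi(S)$; in the second case we use (Q3). Now Lemma 1(b) gives (a).

Part (b) follows from (a) and (Q5). ∎

### Step 2. If $S\notin\mathrm{Lie}(p)$, then $p\nmid|K|$

Suppose $|K|_p=p^e$ with $0<e\le aN$. Then $(*)$ holds. By Lemma 1(a), each $s\in\sigma$ divides $p^e-1$ and has cyclic Sylow subgroups in $G$.

Let $L$ be starred. For $i\in I$ we have $R_{ai^*}(p)\subseteq R_i(\varepsilon q)$, so $ai^*$ divides $e$. This remains true in the Zsigmondy exception $(q,i^*)=(4,3)$: the prime $7$ gives $3\mid e$, and the other index gives $2\mid e$. In every starred row, the least common multiple of the two numbers $i^*$ is $2N$. Hence $2aN$ divides $e$, a contradiction.

Let $L$ be unstarred. Lemmas 2 and 5 give $\kappa\le\max(19,2e+1)$. So $L$ is in one of the lists of Lemma 4(b).

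In list (i) we must have $e=aN$, so $p\nmid|S|$. Thus $p=3$, and $S$ is a Suzuki group over a field of order $2^f$. Since $73\in\sigma$ divides $|S|$, we have $9\mid f$. Then $109$ divides $|S|$, whereas $P(L)=73$.

In list (ii), $P(L)$ is $257$, $257$, $257$, $683$, $8191$, $8191$ respectively. This prime divides $|L|$ exactly once and exceeds $2N+1$. By Lemma 5(b) it divides $|S|$. This contradicts Lemma 2 with $\rho=\{P(L)\}$.

In list (iii), $P(L)=31$, and Lemma 5(b) shows that $17$ and $31$ divide $|S|$. By [21, Table 1], a simple group with largest prime divisor $31$ and order divisible by $17$ either lies in $\mathrm{Lie}(2)$ or is alternating of degree at least $31$. The first case is excluded by hypothesis, and the second because $29\nmid|L|$.

### Step 3. $S\in\mathrm{Lie}(p)$

Suppose not. By Step 2 and (2),
$$|\overline G|_p=Q>2^{10},\qquad |\overline G|\le|L|<Q^{8/3}.\tag{4}$$

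If $S=\mathrm{Alt}_m$, then $m\ge14$ and $Q\le2^{m-1}$. But $m!/2>2^{8(m-1)/3}$ for $m\ge14$, contrary to (4).

If $S$ is sporadic, the orders in [6] show that (4) forces $p=2$ and
$$S\in\{Ru,\ Co_2,\ Fi_{22},\ {}^2F_4(2)'\}.$$
In these cases $(*)$ holds, $P(\overline G)\le29$, and $31^2|\overline G|>Q^{8/3}$. Thus $P(L)$ divides $|K|$, and Lemma 5(a) gives $|K|\ge31^2$. This contradicts (4).

So $S\in\mathrm{Lie}(v)$ for some $v\ne p$, and $|S|_v\le|L|_v<Q$. By Lemma 3, $S=L_2(u)$, where $u=v^b<Q$. Write $u=w^c$, where $c$ is the $p$-part of $b$. Then $|S|_p\le c(w+1)$, so
$$w^c<Q\le2c^2(w+1).$$
If $c>1$, these inequalities force $Q\le384$. Hence $c=1$, and so $|\overline G:S|_p\le2$ and $u\ge512$.

If $Q=|S|_p$, then $Q^{8/3}\le(u+1)^{8/3}<|S|$. Otherwise $Q^{8/3}\le(2u+2)^{8/3}<u^3-u\le|\overline G|$. Both contradict (4).

### Step 4. $K$ is a $p$-group

Let $s\in\sigma$. Then $s\ge5$, and $s$ is nonadjacent to $p$ in $\Gamma(\overline G)$.

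If $s$ divided $d_S$, then $S=L_m^\pm(u)$ with $m\ge5$ and $s\mid u\mp1$, so $s$ would be adjacent to $p$. Hence $s\nmid d_S$. If $s$ divided $|\overline G:S|$, then $\overline G$ would therefore contain a conjugate of a field automorphism of order $s$. Such an automorphism centralizes an element of order $p$, which is impossible. So $(*)$ holds.

The Sylow $s$-subgroups of $S$ are cyclic. Otherwise a subgroup $Z_s\times Z_s$ would lift to a maximal torus of the simply connected algebraic group. One of its nonidentity elements would lie in the kernel of a root, and its centralizer in $S$ would have order divisible by $p$.

Now suppose $|K|_r=r^e>1$ with $r\ne p$. Lemmas 2 and 5 give $\kappa\le\max(19,2e+1)$. By Lemma 4(a), $L$ is $U_9(2)$, $C_6(2)$ or ${}^2D_6(2)$. For these groups $e\le11$, while $P(L)\ge31$ divides $|L|$ exactly once. Lemma 5(b) and Lemma 2 again give a contradiction.

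### Step 5. Identification of $S$

We use a variant of Artin's method of comparing cyclotomic factors [2, 10]. For $X\in\mathrm{Lie}(p)$ with parameter $p^x$, write the order formula as
$$d_X|X|_{p'}=\prod_j(p^j-1)^{c_j(X)},$$
using $p^i+1=(p^{2i}-1)/(p^i-1)$. The *signature* of $X$ is the formal sum $\Sigma(X)=\sum_jc_j(X)[j]$. It is obtained from the appropriate row of Table 2 by multiplying every index by $x$.

**Table 2.**

| type | row |
|---|---|
| $L_n$ | $[2]+[3]+\dots+[n]$ |
| $U_n$, $n\ge3$ | $\sum_{2\le i\le n,\ i\text{ even}}[i]+\sum_{3\le i\le n,\ i\text{ odd}}([2i]-[i])$ |
| $B_n,C_n$, $n\ge2$ | $[2]+[4]+\dots+[2n]$ |
| $D_n$, $n\ge4$ | $[2]+[4]+\dots+[2n-2]+[n]$ |
| ${}^2D_n$, $n\ge4$ | $[2]+[4]+\dots+[2n]-[n]$ |
| $G_2$ | $[2]+[6]$ |
| ${}^3D_4$ | $[2]-[4]+[6]+[12]$ |
| $F_4$ | $[2]+[6]+[8]+[12]$ |
| $E_6$ | $[2]+[5]+[6]+[8]+[9]+[12]$ |
| ${}^2E_6$ | $[2]-[5]+[6]+[8]-[9]+[10]+[12]+[18]$ |
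| $E_7$ | $[2]+[6]+[8]+[10]+[12]+[14]+[18]$ |
| $E_8$ | $[2]+[8]+[12]+[14]+[18]+[20]+[24]+[30]$ |
| ${}^2B_2$ | $[2]-[4]+[8]$ |
| ${}^2G_2$ | $[2]-[6]+[12]$ |
| ${}^2F_4$ | $[2]-[6]+[8]+[24]$ |

Order the nonzero terms by index. A *gap* is a pair of consecutive terms, neither of which is the first term, whose indices have ratio at least $2$. We read off three facts.

**(T1)** Every row begins with $[2]$, and the rows are distinct. So $\Sigma(X)$ determines $X$, up to interchanging $B_n$ and $C_n$.

**(T2)** The only gaps are $[4],[8]$ in ${}^2D_6$, and the last two terms of $U_3$, ${}^3D_4$, ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$. The upper term of a gap is always positive. The ratio exceeds $2$ only in ${}^2F_4$.

**(T3)** If deleting the first term of $\Sigma(Y)$ gives $\Sigma(X)$, then $(Y,X)$ is one of
$$(L_3(u),\,L_2(u^{3/2})),\qquad (G_2(u),\,L_2(u^3)),\qquad (B_n(u)\text{ or }C_n(u),\ L_n(u^2)).$$

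If $\Sigma(S)=\Sigma(L)$, then $|S|=|L|$ by (T1). So $G\cong S$, and we are done.

Suppose instead that the signatures differ, and let $j$ be the largest index at which they do. Write $\{L,S\}=\{X,Y\}$, where $X$ and $Y$ have parameters $p^x$ and $p^y$ with $x\ge y$. Then $j\ge2y\ge2$. By Step 4,
$$\prod_{i\le j}(p^i-1)^{c_i(L)-c_i(S)}=\frac{d_L\,|\overline G:S|_{p'}}{d_S}.\tag{5}$$

**Case A: $j=2y$.** Then $(Y,X)$ is one of the pairs in (T3). In each pair $|Y|_p>|X|_p$, so $L=Y$. Equation (5) gives $q^2-1\le d_L|\operatorname{Out}S|/d_S$. The right side is at most $9a/2$, $3a$ and $8a$ in the three cases respectively.

Hence $L$ is $B_n(q)$ or $C_n(q)$ with $q\le3$, and $S=L_n(q^2)$. Since $L\in\mathcal L$, we have $n\ge4$, and $n\ge5$ if $q=2$. Let $m$ be the odd one of $n-1$ and $n$. Primes from $R_m(q)$ and $R_{2m}(q)$ both lie in $R_m(q^2)$, so they are adjacent in $\Gamma(S)$. They are nonadjacent in $\Gamma(L)$, a contradiction.

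**Case B: $j>2y$.** We prove two claims.

*Claim 1. If $j\le x$, then $X$ has type $L_2$. If $j<x$, then moreover $Y$ has type ${}^2F_4$.*

The signature $\Sigma(X)$ has no term of index below $2x$. So the terms of $\Sigma(Y)$ with indices $j$ and $2x$ form a gap, and from index $2x$ onwards $\Sigma(Y)$ agrees with $\Sigma(X)$. The tail $[8]+[10]+[12]$ of ${}^2D_6$ is not a rescaled row. The claim now follows from (T2).

*Claim 2. If $(p,j)=(2,6)$, then $c_3(L)=c_3(S)$.*

Suppose not. Then one of the two groups, say $Z$, has a term of index $3$. So $Z$ is $L_n^\pm(2)$, or has type ${}^2B_2$ or ${}^2F_4$ over $\mathbb F_8$.

For $L_n^\pm(2)$ with $n\ge7$, and for ${}^2F_4$, the terms of index greater than $6$ determine the whole signature. In the first case this follows by comparing the signatures that have a term of index $7$; in the second it follows from (T2). As $\Sigma(L)\ne\Sigma(S)$, these cases do not occur.

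In the other cases, the part of $\Sigma(L)$ above index $6$ is $0$, $[10]$ or $[12]$. The only such member of $\mathcal L$ in characteristic $2$ is $L_6(2)$. Then $31\in\sigma$ divides $|S|$, so $S=L_5(2)$. But then $c_3(S)=c_3(L)$. This proves Claim 2.

Choose $z\in R_j(p)$, or take $z=7$ if $(p,j)=(2,6)$. Then $z>j$ and $z\ge5$. The prime $z$ has nonzero exponent on the left side of (5); when $(p,j)=(2,6)$ this uses Claim 2. Therefore $z$ divides either the order of the group of field automorphisms of $S$, or $d_Ld_S$.

Consider the first possibility, and let $S$ have parameter $p^b$. Then $2y<j<z\le2b$, so $S=X$ and $L=Y$.

* If $S$ is not a Suzuki or Ree group, then $z\mid x$, so $j<x$. By Claim 1, $L$ has type ${}^2F_4$, which is false.
* If $S$ is a Suzuki or Ree group, then $j<2x$. The first two terms of $\Sigma(S)$ then form a gap of $\Sigma(L)$ whose upper term is negative. This contradicts (T2).

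So $z$ divides $d_Ld_S$. One of the two groups is therefore $L_n^\eta(p^f)$, with $n\ge5$ and $p^f\equiv\eta\pmod z$. It follows that $j$ divides $2f$. Since $j>2y$, this group is $X$, and $x=f>y$. The two signatures agree above index $2x$.

* If $\eta=-1$, then $\Sigma(Y)$ contains $-[3x]$ and $-[5x]$, with no negative term between them. Only a unitary row has negative terms in this ratio. Its successive negative indices differ by $2y$, which is less than $2x$. This is a contradiction.
* If $\eta=1$, then Claim 1 gives $j>x$. This is impossible when $z\in R_j(p)$, because then $j\mid x$. So $(p,j,x)=(2,6,3)$, and $\Sigma(Y)$ has consecutive terms $[9],[12],[15]$. No signature with $y<3$ has this property.

Case B is impossible, and the Theorem is proved for $L\in\mathcal L$. ∎

## 6. Proof for alternating groups

In $\Gamma(\mathrm{Alt}_n)$, distinct odd primes $r,s$ are adjacent if and only if $r+s\le n$. The prime $2$ is adjacent to an odd prime $s$ if and only if $s+4\le n$. No $n\le18$ is special, so by (Q1) we may assume $n\ge19$. Then $\ell\ge3n/4$. This is clear for $n<30$, and for $n\ge30$ it follows from Nagura's theorem [16] that there is a prime between $x$ and $6x/5$ for all $x\ge25$.

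**Sufficiency.** Let $n$ be special, with $t$ and $m$ as in the definition. Put $G=\mathrm{Alt}_t\times Z_m$, so that $|G|=|\mathrm{Alt}_n|$.

By (S1) and the inequality $n-\ell\ge5$, each prime divisor of $m$ is adjacent to all other vertices in both graphs. By (S2), the graphs agree on pairs of odd primes not dividing $m$. Finally, if $m$ is odd, then $t=n-1\ge\ell+4$, so $2$ is adjacent to all other vertices in both graphs. Thus $G$ is a twin of $\mathrm{Alt}_n$.

**Necessity.** Let $G$ be a twin of $\mathrm{Alt}_n$, and take $K$ and $t$ as in (Q6). Then $\ell\le t<n$. With $m=n!/t!$, the order of $K$ is $m$ or $m/2$. In particular $\ell\nmid|K|$.

Let $|K|_r=r^e>1$. A prime power dividing $\binom nt$ is at most $n$, and $m=\binom nt(n-t)!$. Since $t\ge3n/4$,
$$e\le\log_2n+n-t-1<t-2.$$
On the other hand, $\mu_v(\mathrm{Alt}_t)\ge t-2$ for every prime $v$ [11, §5.3]. In particular, an embedding of $\mathrm{Alt}_t$ in $Sp_{2c}(2)$ requires $2^c\ge2c\ge t-2$. By (Q4), $\mathrm{Alt}_t$ is not a section of $GL_e(r)$.

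Lemma 1(b) now shows that every prime divisor of $|K|$ is adjacent to $\ell$. Hence every odd prime divisor of $m$ is at most $n-\ell$.

Let $r<s$ be odd primes with $t<r+s\le n$. They are adjacent in $\Gamma(G)$ but not in $\Gamma(\mathrm{Sym}_t)$, so one of them divides $|K|$. It is not $s$, because $s>t/2>n-\ell$. This proves (S2).

It remains to show that $n-\ell\ge5$, which also gives (S1) for the prime $2$. Suppose $n-\ell\le4$. Then $m$ has no prime divisor greater than $3$. Two consecutive integers with this property are at most $9$, so $t=n-1$ and $m=n$.

* If $n$ is odd, then $n$ is a power of $3$ and $n-\ell=4$. Also $G/K=\mathrm{Alt}_{n-1}$, and $K$ is a $3$-group. So $2$ and $\ell$ are nonadjacent in $\Gamma(G)$ but adjacent in $\Gamma(\mathrm{Alt}_n)$, a contradiction.
* If $n$ is even, then $n-\ell\le3$, so $2$ is nonadjacent to $\ell$ and $|K|$ is odd. Hence $n/2$ is a power of $3$, and $n-\ell=3$. Then $3$ divides $\ell$, a contradiction.

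So $n$ is special. Together with (Q1) and §5, this proves the Theorem. ∎
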